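# Phase shift in atom interferometers: all orders in the pulse duration and error bounds for non-quadratic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the signal of a light-pulse atom interferometer for pulses of any shape, duration and detuning, in a potential that need be neither quadratic nor weak. The signal is the Wigner average of a function computed from classical trajectories, up to an explicit error that holds for every initial state and involves no expansion in the pulse duration. The error vanishes for quadratic potentials and is below $3\times10^{-9}$ for a rubidium interferometer with $T=1$ s near a 100 kg source mass. We reduce the function to products of single-pulse amplitudes, with a remainder of third order in the pulse duration that is uniform in the Doppler detuning. We also give an exact gravity-gradient compensation for finite pulses.

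## I. Introduction

Light-pulse atom interferometers [1] now measure gravity with atoms that pass close to source masses [2]. Interpreting these measurements requires the phase in a field that varies across the arms, for pulses during which the atoms move.

Bertoldi, Minardi and Prevedelli (BMP) [3] treated both effects, building on Ref. [4]. They obtained the phase to first order in the ratio $\tau/T$ of pulse length to pulse separation, and to first order in a weak non-quadratic potential. They also argued that the sensitivity function (SF) [5] is correct after a velocity average. Their approximations come without error bounds.

Finite pulses have also been studied in quadratic potentials [6], for detuned rectangular pulses [7], for shaped pulses [8,9] and for double diffraction [10]. Quantum corrections in non-quadratic potentials have been expanded perturbatively for instantaneous pulses [11–13]. The closest work is that of Glick and Kovachy [14], whose semiclassical formalism admits arbitrary potentials, rotations and pulse trains. It is of first order in $\tau$ for shaped pulses and of second order for square ones. It leaves open the phase at detunings $\delta$ comparable to the Rabi frequency $\Omega$.

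Here we remove the expansions in $\tau$, in $\delta/\Omega$ and in the potential, and we bound the remaining error. Equation (19) holds to all orders in $\tau$ and for every quantum state. Equation (25) evaluates it through second order in $\tau$, with a bounded remainder, for any pulse shape and any $\delta/\Omega$.

Two ingredients are borrowed. Approximating an overlap by a phase along an averaged trajectory is the dephasing representation of quantum fidelity [15], which is related to the midpoint rule of atom interferometry [16]. Our operator norms are estimated by the method of Cordes and Kato [17]. To our knowledge, the bounds obtained from them are new.

Section II writes the signal as a sum over transition histories. Section III evaluates it for quadratic potentials and discusses the contrast. Section IV treats non-quadratic potentials and compares the outcome with earlier formulas. The appendices contain the estimates and the extension to three dimensions and rotations.

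## II. Mean path and transition histories

A two-level atom moves along $z$ in a real potential $V(z,t)$ for $0\le t\le t_f$. In the rotating wave approximation the light adds the coupling $-\frac12\hbar\Omega(t)e^{i(kz+\chi)}|2\rangle\langle1|+\text{h.c.}$ Here $\Omega$ is real and $\chi(t)$ is measured from the atomic resonance. All time dependences are piecewise smooth, and $k(t)$ and $\chi(t)$ are continuous.

Let $s=\sigma_3/2$, equal to $-1/2$ on $|1\rangle$ and $+1/2$ on $|2\rangle$. The unitary $e^{-is(kz+\chi)}$ leads to the mean-path frame [3,4], where up to a c-number

$$H=\frac{p^2}{2m}+V+\hbar\delta\, s-\frac{\hbar\Omega}{2}\sigma_1,\qquad \delta=\Delta(t)+\frac{kp}{m}+\dot kz, \tag{1}$$

with $\Delta=\dot\chi$. We write $v_r=\hbar k/m$. The atom starts in $|1\rangle$, with motional state $\rho$ and Wigner function $W$ in this frame. We denote by $\mathrm{Op}(f)$ the operator with Weyl symbol $f$, and read $\int Wf$ as $\mathrm{Tr}[\rho\,\mathrm{Op}(f)]$.

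The natural length is $\ell=\sqrt{\hbar t_f/m}$. We assume that, for some complex measure $\nu_t$,

$$V''(z,t)=m\int e^{iqz}d\nu_t(q),\qquad \gamma_n\equiv\sup_t\int|q|^{n-2}e^{6\ell|q|}|d\nu_t|<\infty\quad(n=2,3). \tag{2}$$

Then $V$ is analytic for $|\mathrm{Im}\,z|<6\ell$, where $|V''|\le m\gamma_2$ and $|V'''|\le m\gamma_3$. The linear part of $V$ is unrestricted, and a constant gradient is a point mass at $q=0$.

A source mass $M$ at distance $R$ from the axis gives $|d\nu|=(GM/\pi)q^2K_0(|q|R)\,dq$. For $R\gg\ell$ it contributes $GM/R^3$ to $\gamma_2$ and $8GM/\pi R^4$ to $\gamma_3$.

Let $D$ bound the separation $|d|$ defined in Eq. (6) below, so that $D=v_rt_f$ for constant $k$. Our errors depend on

$$\Gamma=\gamma_2t_f^2,\qquad \kappa=\Gamma D/\ell,\qquad \mu=\gamma_3t_f^2(D+\ell). \tag{3}$$

The Dyson series in $\Omega$ for the propagator $\mathcal U$ reads

$$\langle2|\mathcal U|1\rangle=\sum_{n\ \rm odd}\ \int_{t_1<\dots<t_n}U_s\prod_{j=1}^n\frac{i\Omega(t_j)}2\,dt_j\equiv\int U_s\,dw(s). \tag{4}$$

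A *history* $s(t)$ starts at $-1/2$ and changes sign at each $t_j$. The unitary $U_s$ is generated by $H_s=p^2/2m+V+\hbar s(t)\delta$. The series converges in norm, because $\int|dw|=\sinh(\mathcal A/2)$ with $\mathcal A=\int|\Omega|dt$. The transition probability is a sum over pairs of histories $s_\pm$:

$$P_{21}=\iint \mathrm{Tr}\big[\rho\,U_-^\dagger U_+\big]\,dw(s_+)\,dw^*(s_-). \tag{5}$$

For a given pair set $s_d=s_+-s_-$ and $s_m=(s_++s_-)/2$. Define the separations $d$ in position and $u$ in momentum, backward in time, by

$$\dot d=u/m+v_rs_d,\qquad \dot u=-\hbar\dot k\,s_d,\qquad d(t_f)=u(t_f)=0. \tag{6}$$

Let $V_\pm=V(Z\pm d/2,t)$, $V_d=V_+-V_-$ and $V_m=(V_++V_-)/2$, with primes denoting $\partial_Z$. The mean path starts at $(z,p)$ and feels the average of the forces on the two arms:

$$\dot Z=P/m+v_rs_m,\qquad \dot P=-V_m'-\hbar\dot k\,s_m . \tag{7}$$

To the pair we assign the phase

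$$\Phi(z,p)=\int_0^{t_f}\Big[s_d\,\delta(Z,P,t)+\frac{V_d-d\,V_m'}{\hbar}\Big]dt, \tag{8}$$

and to the interferometer the function

$$\mathcal P(z,p)=\iint e^{-i\Phi(z,p)}\,dw(s_+)\,dw^*(s_-). \tag{9}$$

We will show that $\int W\mathcal P$ is very close to $P_{21}$.

When $\Omega$ vanishes outside some time windows, we call *route* the list of internal states occupied between them. The Kasevich–Chu (KC) sequence has $t_f=2T$ and windows $[0,\tau]$, $[T-\tau,T+\tau]$ and $[2T-\tau,2T]$. We take it symmetric, $\Omega(2T-t)=\Omega(t)$. Its two closed routes are $1\to2\to1\to2$ and $1\to1\to2\to2$.

Let $M_j$ be the $2\times2$ propagator of $\delta(t)s-\Omega\sigma_1/2$ across window $j$. If $\delta(t)$ is a real function that is even about $T$, then $M_3=M_1^{\mathsf T}$ and $M_2=M_2^{\mathsf T}$, and the phases of the two dark intervals cancel. Set $a=\langle1|M_1|1\rangle$, $b=\langle2|M_1|1\rangle$ and $b_\pi=\langle2|M_2|1\rangle$. The closed routes have amplitudes $-|b|^2b_\pi$ and $|a|^2b_\pi$, so their cross term is

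$$C=-|a\,b\,b_\pi|^2. \tag{10}$$

## III. Quadratic potential

### A. Exact solution

We keep $V$ general until the last step. In the proofs we set $\hbar=m=t_f=1$, so that $\ell=1$, and write $\lambda$ for $\gamma_3$ in these units.

Let $\Phi_t(z,p)$ be the integral (8) from $t$ to 1, along the mean path that passes through $(z,p)$ at time $t$. Set $f_t=e^{-i\Phi_t}$ and $B=\mathrm{Op}(f_t)$. The symbol of $i(BH_+-H_-B)$ is

$$\Big\{-(p+v_rs_m)\partial_z+\dot ks_m\partial_p+is_d\delta+i\big[V(z-\tfrac x2)-V(z+\tfrac x2)\big]\Big\}f_t . \tag{11}$$

Here $x=i\partial_p$ is the difference of the two arguments of the position kernel of $B$. Put $x=Y-d$. By Taylor's formula the square bracket equals $V_d-YV_m'+\mathcal R$, where

$$\mathcal R=\frac{Y^2}4\int_0^1(1-\theta)\Big[V''\Big(z+\frac{d-\theta Y}2\Big)-V''\Big(z-\frac{d-\theta Y}2\Big)\Big]d\theta . \tag{12}$$

With $\mathcal R$ omitted, Eq. (11) is exactly $\partial_tf_t$, because Eq. (7) gives its characteristics and Eq. (8) its source. Hence

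$$\frac{d}{dt}\big[U_-^\dagger(t,0)\,B\,U_+(t,0)\big]=-iU_-^\dagger(t,0)\,\mathrm{Op}(\mathcal Rf_t)\,U_+(t,0).$$

This differentiation is legitimate on the Schwartz space. The operator $B$ preserves that space because $f_t$ has bounded derivatives (App. A). The propagators preserve it because the derivatives of $V$ of order two and higher are bounded [18], and the term linear in $p$ is removed by a translation. Since $f_1=1$, integration gives

$$\big\|U_-^\dagger U_+-\mathrm{Op}(e^{-i\Phi})\big\|\le\int_0^1\|\mathrm{Op}(\mathcal Rf_t)\|\,dt. \tag{13}$$

For a quadratic potential $\mathcal R=0$. Then $P_{21}=\int W\mathcal P$ exactly, for any gradient and any pulses. This extends the midpoint rule [16] history by history.

### B. Loss of contrast

A gradient opens the interferometer and makes its phase depend on the initial conditions. For instantaneous pulses, Roura removed both effects by changing $k$ at the central pulse [19]; see Ref. [20] for generalizations. The following version is exact for finite pulses.

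Take a KC sequence in $V=mgz-m\gamma z^2/2$, put $t'=t-T$, and choose

$$k(t)=\frac{k_0}{\cosh\sqrt\gamma\,t'},\qquad \Delta=\Delta_e-\frac{g\dot k}{\gamma}, \tag{14}$$

with $\Delta_e$ any even function of $t'$. In the interaction picture of $p^2/2m+V$,

$$z(t)=\frac g\gamma+\Big(z_T-\frac g\gamma\Big)\cosh\sqrt\gamma\,t'+\frac{p_T}{m\sqrt\gamma}\sinh\sqrt\gamma\,t',$$

where $z_T$ and $p_T$ are the operators at time $T$. Therefore

$$\delta=\Delta+\frac{d(kz)}{dt}=\Delta_e+\frac{k_0p_T}{m\cosh^2\sqrt\gamma\,t'} . \tag{15}$$

Only $p_T$ appears, as in the known map from an oscillator to a free particle [21]. For each eigenvalue of $p_T$ the detuning is even about $T$, so Eq. (10) applies.

The closed routes thus contribute $-2\,\mathrm{Tr}[\rho\,|abb_\pi|^2]$ to $P_{21}$. Their phase shift is zero for every state, pulse shape and pulse length. Contrast is lost only through imperfect or velocity-selective pulses, as in free space. For $\tau\to0$ we recover Roura's condition, $k(T)/k(0)\simeq1+\gamma T^2/2$.

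## IV. Non-quadratic potential

### A. Error bound

Equations (6) and (7) give

$$\frac{d}{dt}(Pd-Zu)=s_d(\delta-\Delta)-d\,V_m'-s_m(\dot kd+v_ru).$$

Inserting this in Eq. (8) yields

$$\Phi_t=-p\,d(t)+z\,u(t)+c(t)+F_t,\qquad F_t=\int_t^1V_d\,dt', \tag{16}$$

where $c(t)=\int_t^1[s_d\Delta+s_m(\dot kd+v_ru)]dt'$ does not depend on $(z,p)$. Consequently

$$Y^nf_t=e^{i(pd-zu-c)}(i\partial_p)^ne^{-iF_t}.$$

The operator $Y$ therefore acts only on the slowly varying part of the phase. The prefactor multiplies the corresponding Weyl operator by a unitary on each side, and does not change its norm.

By Eq. (2), the square bracket in Eq. (12) equals

$$\int d\nu_t(q)\int_{-1/2}^{1/2}d\theta'\;iq\,(d-\theta Y)\,e^{iq[z+\theta'(d-\theta Y)]}.$$

Both $z$ and $Y$ are affine in the two arguments of the position kernel. This exponential therefore also acts as a unitary on each side. The integrals over $\theta$ give

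$$\|\mathrm{Op}(\mathcal Rf_t)\|\le\lambda\Big[\frac D8\big\|\mathrm{Op}(\partial_p^2e^{-iF_t})\big\|+\frac1{24}\big\|\mathrm{Op}(\partial_p^3e^{-iF_t})\big\|\Big]. \tag{17}$$

Appendix A bounds the two norms when $\Gamma\le1$. With Eq. (13), every pair of histories then satisfies

$$\big\|U_-^\dagger U_+-\mathrm{Op}(e^{-i\Phi})\big\|\le\varepsilon\equiv\tfrac17\,\mu(\mu+\kappa^2)\,e^{4\kappa}. \tag{18}$$

Summing over pairs proves our first main result. *If Eq. (2) holds and $\Gamma\le1$, then for every initial state and all $\Omega(t)$, $\Delta(t)$ and $k(t)$,*

$$\boxed{\ \Big|P_{21}-\int W\mathcal P\,dz\,dp\Big|\le\varepsilon\,\sinh^2(\mathcal A/2).\ } \tag{19}$$

The bound does not depend on the pulse duration, the detuning, or the size and temperature of the cloud. It is of second order in the potential, although the phase itself may be many radians.

As an example take $^{87}$Rb with $k=1.61\times10^7\ \mathrm{m^{-1}}$, $T=1$ s and $\mathcal A=2\pi$. Let the field be the Earth's gradient plus 100 kg placed at least 0.2 m from the axis. Then $\ell=38\ \mu$m, $\gamma_2<4\times10^{-6}\ \mathrm{s^{-2}}$ and $\gamma_3<1.1\times10^{-5}\ \mathrm{m^{-1}s^{-2}}$. This gives $\kappa<10^{-2}$ and $\mu<1.1\times10^{-6}$, and the right side of Eq. (19) is below $3\times10^{-9}$.

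### B. Summation over the pulses

From now on $k$ is constant and $\Gamma,\kappa,\mu\le1$. Let the windows have total length $\tau_p$, which is $4\tau$ for KC.

Fix a pair of routes. As a reference, take the functions $s_\pm$ that follow the routes between the windows and vanish inside them. Equations (6)–(8) apply to these functions too, and give one mean path and one phase $\Phi_0$.

An actual pair of histories differs from the reference by functions $\eta_\pm$, of modulus $1/2$ inside the windows and zero outside. Appendix B expands $\Phi$ in $\eta_\pm$. The linear term is

$$\Phi_1=\int(\delta_+\eta_+-\delta_-\eta_-)\,dt,\qquad \delta_\pm=\Delta+\frac km\Big[P\pm\frac{m\dot y}2-\frac14\int_0^tV_d''\,y\,dt'\Big], \tag{20}$$

where the tidal stretch $y$ solves

$$m\ddot y+V_m''y=-V_d',\qquad y(t_f)=\dot y(t_f)=0. \tag{21}$$

The quadratic term is

$$\Phi_2=\frac1{2\hbar}\int_0^{t_f}\Big[\big(V_+''+\tfrac12yV_+'''\big)\xi_+^2-\big(V_-''-\tfrac12yV_-'''\big)\xi_-^2\Big]dt. \tag{22}$$

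The displacements $\xi_\pm$ of the arms are linear in $\eta_\pm$. With $\eta_d$ and $\eta_m$ defined like $s_d$ and $s_m$,

$$\xi_\pm=v_r\int_0^t\eta_m\,dt'\mp\frac{v_r}2\int_t^{t_f}\eta_d\,dt'+\zeta,\qquad m\ddot\zeta=-\tfrac12(V_+''\xi_++V_-''\xi_-), \tag{23}$$

with $\zeta(0)=\dot\zeta(0)=0$.

The sum of $e^{-i\int\delta_\pm\eta_\pm dt}$ over the histories of one route is the Dyson series of a two-level atom with detuning $\delta_\pm(t)$. It therefore equals

$$A_\pm=\prod_j\langle n_j^\pm|M_j[\delta_\pm]|n^\pm_{j-1}\rangle, \tag{24}$$

where $n_j^\pm$ are the states of the route. The linear term is thus summed exactly, however large it is.

A factor $\eta_\pm(t)$ in the sum becomes $\pm i$ times the functional derivative of $A_+A_-^*$ with respect to $\delta_\pm(t)$. Equivalently, it inserts the matrix $s$ at time $t$ in Eq. (24). Let $\hat\Phi_2$ be Eq. (22) with this replacement.

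The remainder estimates of App. B give our second main result. *For all $(z,p)$, all pulse shapes and all detunings,*

$$\boxed{\ \Big|\mathcal P-\sum_{\text{route pairs}}e^{-i\Phi_0}(1-i\hat\Phi_2)A_+A_-^*\Big|\le\frac{\beta^2+\beta'}2\sinh^2(\mathcal A/2),\ } \tag{25}$$

$$\beta=\gamma_2t_f\,kv_r\tau_p^2,\qquad \beta'=\gamma_3t_f\,kv_r^2\tau_p^3 . \tag{26}$$

If $\hat\Phi_2$ is omitted, the bound becomes $\beta\sinh^2(\mathcal A/2)$. The resulting error in $P_{21}$ is the bound times $\int|W|$, which equals 1 for any nonnegative Wigner function. In the example above, with $\tau=10\ \mu$s, the right side of Eq. (25) is below $10^{-12}$.

Evaluating the signal thus requires only ordinary differential equations along one mean path and the $2\times2$ propagators of the pulses.

### C. Effect of the open routes

In the KC sequence, two distinct routes other than the closed pair have $|d(0)|\ge v_r(T-6\tau)$ for all their histories. Let $W$ be Gaussian, with momentum spread $\sigma_p$ at fixed $z$.

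In $\int We^{-i\Phi}$, shift $p$ by $2i\,\mathrm{sgn}\,d(0)$, in the units of Sec. III A. By Eq. (16), the plane wave acquires a factor $e^{-2|d(0)|}$. By Eq. (A2), $e^{-iF_0}$ grows by at most $e^{1.1\kappa}$, and the Gaussian grows by $e^{2/\sigma_p^2}$. All open pairs together therefore contribute at most

$$\sinh^2(\mathcal A/2)\,\exp\Big[-\frac{2v_r(T-6\tau)}{\ell}+1.1\kappa+\frac{2\hbar^2}{\sigma_p^2\ell^2}\Big]. \tag{27}$$

In the example this is below $e^{-600}$ whenever $\sigma_p\ge\hbar/\ell$. The fringe then comes from the closed pair alone. This confirms the washout argued by BMP for the rapidly oscillating term, now in a non-quadratic potential.

### D. Comparison with previous results

Consider the KC sequence with chirp $\Delta=\Delta(0)+\alpha t$, and write $V=m(\alpha/k)z+\mathcal V$. For $\mathcal V=0$ the detuning $\delta=\Delta(0)+kp/m$ is constant. Since $\varepsilon$ is of second order in $\mathcal V$, Eq. (9) gives the exact linear response.

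By Eq. (16), the cross term of the closed routes is $C(\delta)(1-i\phi)$ to this order, with

$$\phi=\frac1\hbar\int_0^{2T}\big\langle\mathcal V(z_c+x_+)-\mathcal V(z_c+x_-)\big\rangle\,dt,\qquad x_\pm=v_r\int_0^ts_m\,dt'\mp\frac{v_r}2\int_t^{2T}s_d\,dt'. \tag{28}$$

Here $z_c=z+pt/m-\alpha t^2/2k$. The brackets average over the histories of the two routes with weight $e^{-i\delta\int s_d}dw\,dw^*/C$, and we assume $C\ne0$.

BMP's formula for a weak potential has the same form, with $x_\pm$ replaced by the fixed functions $\pm\frac12v_r\int_0^t\sin\phi_1\,dt'$, where $\phi_1=\int_0^t\Omega\,dt'$. The true average has a closed form for each Fourier component of $\mathcal V$:

$$\begin{aligned}C\langle e^{iqx_+}\rangle&=A_+\big[\delta-\tfrac12qv_r\,\mathrm{sgn}(t-t')\big]\,A_-\big[\delta+\tfrac12qv_r\big]^*,\\ C\langle e^{iqx_-}\rangle&=A_+\big[\delta-\tfrac12qv_r\big]\,A_-\big[\delta+\tfrac12qv_r\,\mathrm{sgn}(t-t')\big]^*.\end{aligned} \tag{29}$$

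The arguments are detunings as functions of the running time $t'$, and here $A_\pm$ include the phases of the dark intervals. These formulas hold to all orders in $\tau$.

Different windows are independent in the average. The integral of $s_+$ over a window has mean $i\partial_\delta\ln M$ and variance $-\partial_\delta^2\ln M$, where $M$ is the matrix element selected by the route. For $s_-$ one takes the complex conjugates. With the elements used in Eq. (10), we find between the pulses

$$\mathrm{Re}\langle x_\pm\rangle=-v_rt_r\pm\frac{v_r}2\big(T_e-|t-T|\big),\qquad \mathrm{Var}\,x_\pm=-\frac{v_r^2}4\partial_\delta^2\ln|C|, \tag{30}$$

$$T_e=T-\tau+\partial_\delta\arg(a/b),\qquad t_r=\tfrac12\partial_\delta\arg(ab). \tag{31}$$

At fixed $\delta\tau$, using Eq. (30) inside the windows as well changes $\mathrm{Re}\,\phi$ only by $O(\tau^2)$. To first order in $\tau$, the phase in any $\mathcal V$ is therefore that of instantaneous pulses separated by $T_e(\delta)$, with both arms displaced by $-v_rt_r(\delta)$. On resonance, $T-T_e$ is the temporal pulse origin of Ref. [9].

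For $V=mgz-m\gamma z^2/2$, initial position $z_0$ and $v_m=p/m$, this gives

$$\mathrm{Re}\,\phi=T_e^2\Big\{kg-\alpha-k\gamma\Big[z_0+v_mT-v_rt_r-g\Big(\frac{T^2}2+\frac{T_e^2}{12}\Big)\Big]\Big\}+O(\tau^2), \tag{32}$$

to first order in $\gamma$ and $kg-\alpha$. These results differ from those of BMP in three ways.

*Recoil during the first pulse.* For a resonant $\pi/2$ pulse, Eq. (31) gives $T_e=T-\int_0^\tau(1-\sin\phi_1)dt$ and $t_r=\frac12\int_0^\tau\cos\phi_1\,dt$. Both depend on the pulse shape, as is known for the scale factor [8]. Rectangular pulses have $T_e=T-(1-2/\pi)\tau$ and $t_r=\tau/\pi$.

Equation (32) then reproduces Eq. (21) of BMP, plus the term $k\gamma v_r\tau T^2/\pi$. This term is of the same order as those they keep, and amounts to $2\ \mu$rad for the Earth's gradient in our example. Reference [14] works at this order and reports disagreement with earlier gradient formulas, so we claim no priority for this resonant term.

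*Doppler detuning.* For a rectangular $\pi/2$ pulse, $\arg b$ is locally constant and $\tan\arg a=(\delta/\Omega')\tan(\Omega'\tau/2)$, with $\Omega'^2=\Omega^2+\delta^2$. Hence

$$T_e=T-\tau+\frac{2\tau}\pi\Big[1-\frac{10-3\pi}4\frac{\delta^2}{\Omega^2}+O\Big(\frac{\delta^4}{\Omega^4}\Big)\Big]. \tag{33}$$

The measured phase is the average of $\mathrm{Re}\,\phi$ with weight $W|C|$. The correction is even in $\delta$ and survives this average. The SF therefore misses a term of first order in $\tau/T$ for any cloud of finite velocity width. Detuned rectangular pulses were treated at this order in Ref. [7]; Eqs. (30) and (31) cover all shapes and potentials.

*Spread of the arms.* At $\delta=0$ the means $\langle x_\pm\rangle$ are real. Expanding Eq. (28) about them gives the phase along the trajectories $z_c+\langle x_\pm\rangle$, plus a term from the variance. Ideal rectangular pulses have $|C|=\frac14(1-\delta^2/\Omega^2+\dots)$, and this term is

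$$\frac{v_r^2\tau^2}{\pi^2\hbar}\int_0^{2T}\big[\mathcal V''(z_c+\langle x_+\rangle)-\mathcal V''(z_c+\langle x_-\rangle)\big]dt+O(\tau^3). \tag{34}$$

It arises because a velocity-selective pulse broadens each arm, and it is absent if the potential is evaluated on one trajectory per arm. It vanishes for quadratic potentials. It is tiny in our example, but grows for long pulses and short-range potentials.

## V. Conclusions

We have expressed the signal of an atom interferometer through classical mean paths, to all orders in the pulse duration and with an error bound valid for every state, Eq. (19). We have reduced it to single-pulse amplitudes for any shape and detuning, Eq. (25). The result shows which finite-pulse terms the sensitivity function omits. For quadratic potentials, Eq. (14) cancels the gradient exactly.

The bounds refer to the two-level Hamiltonian (1), which neglects spontaneous emission, light shifts, interactions and the finite speed of light. They grow exponentially with $\mathcal A$ and $\kappa$. For non-quadratic potentials they are therefore not useful for long pulse trains or for interferometers strongly opened by the gradient. Equation (19) extends to three dimensions and rotations (App. C), whereas Eq. (25) has been derived only in one dimension and for constant $k$.

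## Appendix A: Useful estimates

*Trajectories.* Take complex initial data with $|\mathrm{Im}\,z|,|\mathrm{Im}\,p|\le2$, and let $t\le1$ denote the elapsed time. Since $\Gamma\le1$, a solution of $\ddot x+V_m''x=j(t)$ is bounded in modulus by the solution of $\ddot x=x+|j|$ whose initial data are the moduli of the original ones. Also $|\mathrm{Im}\,V_m'(Z)|\le|\mathrm{Im}\,Z|$, because $V$ is real on the real axis. Equation (7) and its derivatives then give

$$|\mathrm{Im}\,Z|\le2e^t<6,\qquad|\partial_pZ|\le\sinh t,\qquad|\partial_p^2Z|\le\tfrac13\lambda(\cosh t-1)^2. \tag{A1}$$

The path stays in the strip of analyticity, so $F$ is analytic in $(z,p)$. We integrate over time, using $|V_d'|\le\kappa\le D$ and $|V_d''|\le\lambda D$, and obtain

$$|\mathrm{Im}\,F|\le3.44\,\kappa,\qquad|\partial_pF|\le0.544\,\kappa,\qquad|\partial_p^2F|\le0.43\,\lambda D. \tag{A2}$$

Thus $G=\partial_p^2e^{-iF}$ obeys $|G|\le N\equiv(0.43\mu+0.3\kappa^2)e^{3.44\kappa}$ on this complex domain.

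*Norm of a Weyl operator.* Let $\nabla^2=\partial_z^2+\partial_p^2$. For $f$ with bounded derivatives,

$$\|\mathrm{Op}(f)\|\le(1+e^{-1})\sup\big|(1-\tfrac14\nabla^2)^2f\big|. \tag{A3}$$

To prove this, set $f_1=(1-\frac14\nabla^2)^2f$. Then $f=\int_0^\infty xe^{-x}\,g_x*f_1\,dx$, where $g_x$ is the normalized Gaussian of variance $x/2$ in $z$ and in $p$.

The function $g_x$ is the Wigner function of an operator $\varrho_x$ that is diagonal in the oscillator basis, with eigenvalues $\frac2{x+1}\big(\frac{x-1}{x+1}\big)^n$. Its trace norm is $\max(1,1/x)$. With $\mathsf T$ the phase-space translation by $(z,p)$,

$$\mathrm{Op}(g_x*f_1)=\int f_1\,\mathsf T\varrho_x\mathsf T^\dagger\,\frac{dz\,dp}{2\pi}.$$

The translates of any unit vector resolve the identity. This operator therefore has norm at most $\sup|f_1|\max(1,1/x)$, and integration over $x$ gives Eq. (A3).

*Proof of Eq. (18).* At real points, Cauchy's inequality gives $|\partial_z^j\partial_p^lG|\le j!\,l!\,2^{-j-l}N$. Applying Eq. (A3) to $G$ and to $\partial_pG$,

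$$\|\mathrm{Op}(G)\|\le(1+e^{-1})\tfrac{55}{32}N\le2.36N,\qquad\|\mathrm{Op}(\partial_pG)\|\le(1+e^{-1})\tfrac{85}{64}N\le1.82N. \tag{A4}$$

Since $\mu=\lambda(D+1)$, the right side of Eq. (17) is at most $0.295\,\mu N\le\varepsilon$.

## Appendix B: Dependence of the phase on the histories

Interpolate between the reference and the actual pair by adding $x\eta_\pm$ to the reference, with $0\le x\le1$. We have $|d|\le D$ throughout. Let $Z_n$, $P_n$ and $d_n$ denote $n$-th derivatives with respect to $x$, and set $\xi_\pm=Z_1\pm d_1/2$.

For constant $k$, Eq. (16) reads $\Phi=-p\,d(0)+\int(s_d\Delta+V_d)dt$. The separation is linear in $x$, with $d_1=-v_r\int_t^1\eta_d\,dt'$. Moreover

$$\dot Z_1=P_1+v_r\eta_m,\qquad\dot P_1=-V_m''Z_1-\tfrac14V_d''d_1,$$

with zero initial data. These equations are equivalent to Eq. (23).

*First derivative.* Using $V_m'=-\dot P$ and integrating by parts,

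$$\partial_x\Phi=\int\big[\eta_d(\Delta+v_rP)+V_d'Z_1\big]dt .$$

Substitute $V_d'$ from Eq. (21) and integrate by parts twice. The boundary terms vanish, and

$$\int V_d'Z_1\,dt=\int\big[v_r\dot y\,\eta_m+\tfrac14V_d''y\,d_1\big]dt .$$

Inserting $d_1$ and exchanging the two time integrals gives Eq. (20).

*Higher derivatives.* Direct differentiation gives

$$\partial_x^2\Phi=\int\big[V_+''\xi_+^2-V_-''\xi_-^2+V_d'Z_2\big]dt,$$

$$\partial_x^3\Phi=\int\big[V_+'''\xi_+^3-V_-'''\xi_-^3+3(V_+''\xi_+-V_-''\xi_-)Z_2+V_d'Z_3\big]dt .$$

The functions $Z_2$ and $Z_3$ have zero initial data and obey

$$\ddot Z_2+V_m''Z_2=-\tfrac12\sum_\pm V_\pm'''\xi_\pm^2,\qquad\ddot Z_3+V_m''Z_3=-\tfrac12\sum_\pm\big(V_\pm''''\xi_\pm^3+3V_\pm'''\xi_\pm Z_2\big).$$

By Eq. (21), $\int V_d'Z_2\,dt=\frac12\int y\sum_\pm V_\pm'''\xi_\pm^2\,dt$. This proves Eq. (22) for $\Phi_2=\frac12\partial_x^2\Phi|_{x=0}$.

*Remainder.* Put $h=v_r\tau_p/2$. The first two terms of $\xi_\pm$ in Eq. (23) sum to at most $h$ in modulus, so $|\xi_\pm|\le h\cosh t\le1.55h$.

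On the real axis, Eq. (2) gives $|V''''|\le\lambda/(6e)<\lambda/16$. By the comparison of App. A, a solution with zero initial data is at most $0.55$ times the supremum of its source. Using $\lambda,\lambda D\le\mu\le1$ and $\Gamma,\kappa\le1$, we find

$$|Z_2|\le1.33\lambda h^2,\quad|Z_3|\le3.6\lambda h^3,\quad|\partial_x^2\Phi|\le6.2\,\Gamma h^2,\quad|\partial_x^3\Phi|\le24\lambda h^3 .$$

In these units $\beta=4\Gamma h^2$ and $\beta'=8\lambda h^3$. Taylor's theorem shows that $X=\Phi-\Phi_0-\Phi_1$ satisfies $|X|\le\beta$ and $|X-\Phi_2|\le\beta'/2$. Hence

$$|e^{-iX}-1|\le\beta,\qquad|e^{-iX}-1+i\Phi_2|\le\tfrac12(\beta^2+\beta').$$

Since $\Phi_0$ and $\Phi_1$ are real, integration against $|dw||dw^*|$ proves Eq. (25) and its version without $\hat\Phi_2$.

## Appendix C: Three dimensions and rotations

Equations (1) and (6)–(9) hold in three dimensions, with scalar products and gradients. A rotating apparatus is described in the inertial frame by a rotating $\mathbf k(t)$ and a time-dependent $V$.

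Assume Eq. (2) for the Hessian of $V$, with a matrix-valued measure, its operator norm, and $10\ell$ in place of $6\ell$. The derivations of Eqs. (13) and (16) are unchanged. The estimates change in three places.

1. Each of the six coordinates may have an imaginary part up to 2. Thus $|\mathrm{Im}\,\mathbf Z|\le2\sqrt3\,e<10$, and the factor $e^{3.44\kappa}$ in $N$ becomes $e^{6\kappa}$. The other bounds in Eq. (A2) hold for each component.
2. Equation (A3) is applied to each canonical pair. The constants in Eq. (A4) become $2.36^3<13.2$ and $1.82\times2.36^2<10.2$.
3. The sums over components multiply the two terms of Eq. (17) by at most $9$ and $9\sqrt3$.

The right side of Eq. (17) is then at most $15\mu N$. Equation (19) therefore holds with $\varepsilon=7\mu(\mu+\kappa^2)e^{6\kappa}$.
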